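# Sharp Betti bounds for deletions in Cohen–Macaulay cell complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fløystad characterized Cohen–Macaulay cell complexes with the intersection property by the vanishing of homology after few vertices are deleted. We find the largest class of regular CW complexes, closed under subcomplexes, on which his criterion holds. We then go beyond the vanishing range. For doubly Cohen–Macaulay complexes we bound the Betti numbers left after deleting any number of cells, independently of the size of the complex. In characteristic 2 the bounds are exact for spheres, and exact in general once the number of deleted cells passes an explicit threshold. We also extend the Upper Bound Theorem to these complexes.

## 1. Introduction

A *complex* Γ is a finite regular CW complex, including the empty cell, with cells ordered by inclusion of closures. Throughout, $\dim\Gamma=d-1$. Homology has coefficients in a field $\Bbbk$, and $\tilde\beta_p=\dim\tilde H_p$.

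Γ has the *intersection property* (IP) if any two closed cells meet in a closed cell, possibly empty. It has the *local IP* if each closed cell has the IP. For a set $R$ of nonempty cells, put
$$\Gamma_{-R}=\{\sigma:\ \sigma\not\ge c\text{ for all }c\in R\}.$$
Γ is *Cohen–Macaulay* (CM) if its barycentric subdivision is. It is *$l$-CM* if $\Gamma_{-R}$ is CM of dimension $d-1$ for every set $R$ of fewer than $l$ vertices. Spheres with the IP are 2-CM.

### Known results

Extending Hochster's criterion, Fløystad [Fl] proved that a complex with the IP is CM if and only if
$$\tilde H_p(\Gamma_{-R})=0\quad\text{for all vertex sets }R\text{ and all }p\text{ with }p+|R|<d-1.\tag{H}$$
For 2-CM complexes he proved vanishing for $p<d-1$ and $p+|R|\le d-1$, with $R$ any set of nonempty cells. He also showed that the codimension one skeleton of an $l$-CM complex is $(l+1)$-CM, which generalizes Balinski's theorem.

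Yanagawa [Ya] extended the skeleton theorem to simplicial posets and squarefree modules. Björner [Bj] gave homotopy versions, and Goff, Klee and Novik [GKN] improved the range for flag complexes. All of these are vanishing theorems.

Outside the vanishing range, Klee [Kl] settled the case $p=0$ for polytopes: deleting $r>d$ vertices from the graph of a $d$-polytope leaves at most as many components as a $d$-polytope with $r$ vertices can have facets. Bounds on graded Betti numbers, such as those in [Na], cover all $p$ for simplicial polytopes, but they depend on the $h$-vector of the whole polytope.

### New results

**Theorem A.**

1. A complex with the local IP is CM if and only if it satisfies (H), and if and only if its enriched cohomology modules [Fl] vanish below the top degree. If it is $l$-CM, its codimension one skeleton is $(l+1)$-CM.
2. If every closed cell of a complex satisfies (H), with its own dimension in place of $d-1$, then the complex has the local IP.

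Closed cells are CM. So the local IP defines the largest class, closed under subcomplexes, on which Fløystad's criterion holds. This class contains both Fløystad's complexes and simplicial posets.

The main result is quantitative. For $r>d$ and $b\ge1$, set
$$q_i=\binom{r-d+i-1}{i},\qquad w_i=\begin{cases}b\,q_i&0\le i<d/2,\\ q_{d-i}&d/2\le i\le d,\end{cases}$$
and put $r_0=d+1+(b-1)(\lfloor d/2\rfloor+1)$.

**Theorem B.** Let Γ be a 2-CM complex with the IP, and let $b=\tilde\beta_{d-1}(\Gamma)$. Let $R$ be a set of $r\ge1$ nonempty cells, let $0\le p\le d-2$, and put $m=d-1-p$.

(a) Over every field, $\displaystyle\tilde\beta_p(\Gamma_{-R})\le b\binom{r-1}{m}$.

(b) If $\operatorname{char}\Bbbk=2$ and $r>d$, then
$$\tilde\beta_p(\Gamma_{-R})\le\sum_{i=0}^{m}\binom{d-1-i}{p}\,w_i .$$

(c) For all $d,p,b$, bound (a) is attained if $r\le d$ or $m<d/2$, and bound (b) is attained if $r\ge r_0$. The examples are simplicial, with $R$ a set of vertices, and they work over every field. For $b=1$ they can be taken to be boundaries of polytopes.

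Bound (a) is zero exactly in Fløystad's vanishing range. In characteristic 2, the largest possible value of $\tilde\beta_p(\Gamma_{-R})$ grows like $r^{\min(m,\lfloor d/2\rfloor)}$.

For spheres $r_0=d+1$, so the theorem gives the exact maximum for all $d,p,r$. This maximum is also the rational one, since rational Betti numbers are at most those mod 2. The case $p=0$ for polytopes is Klee's theorem. Here are two other cases, with $r>d$ and $\Bbbk=\mathbb F_2$:

- Deleting $r$ cells from a 4-sphere with the IP leaves $\tilde\beta_1\le3\binom{r-3}{2}+1$.
- Deleting $r$ cells from a two-dimensional 2-CM complex with the IP leaves at most $(b+1)(r-2)$ components.

To my knowledge, Theorem B is new even for simplicial complexes.

**Corollary C.** Let Γ be a complex with the IP and $r$ vertices, with $d\ge2$. Suppose it is 2-CM over some field, with top Betti number $b$. Then its face numbers satisfy
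$$f_{j-1}(\Gamma)\le\sum_{i=0}^j\binom{d-i}{j-i}w_{d-i}\qquad(1\le j\le d).$$
For $r\ge r_0$ these bounds are attained simultaneously. In particular, a regular CW $(d-1)$-sphere with the IP has no more cells of any dimension than the boundary of the cyclic polytope $C(r,d)$.

For polytopes and simplicial spheres, the last statement is the Upper Bound Theorem of McMullen and Stanley; see [St].

**What is not proved.** Part (b) is proved only in characteristic 2. The exact maximum is not determined when $b\ge2$, $m\ge d/2$ and $d<r<r_0$.

**Sources of ideas.** The simplicial model of §3 is the abstract form of a pulling triangulation, and is a rooted complex in the sense of Björner–Ziegler and Novik [No]. What we add is that it preserves local homology.

Lemma 4.1 is the anisotropy theorem of Papadakis–Petrotou [PP] and Adiprasito–Papadakis–Petrotou [APP]. We include a proof using their differential operators and a Frobenius splitting; related Frobenius arguments appear in [F1, F2]. Our use of the lemma follows Adiprasito's biased pairing argument for the Grünbaum–Kalai–Sarkaria conjecture [Ad], applied here to the canonical module. See [LS] for other applications of anisotropy to 2-CM complexes.

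## 2. Deletions and local homology

For an order-convex set $Q$ of cells, let $C(Q)$ be the subquotient of the augmented cellular chain complex spanned by $Q$. Write $H_*(Q)$ for its homology, and call $Q$ *acyclic* if $H_*(Q)=0$.

Let $U_\sigma=\{\tau:\tau\ge\sigma\}$. For a set $S$ of cells let $U_S=\bigcap_{c\in S}U_c$. In particular $H_*(U_\emptyset)=\tilde H_*(\Gamma)$.

We use Quillen's fibre lemma [Qu]: a poset map $f$ induces a homology isomorphism if the order complex of every fibre $\{x:f(x)\le y\}$ is acyclic.

**Lemma 2.1.**

1. If $\emptyset\ne\sigma<\eta$, then $(\partial\eta)_{-\sigma}$ is acyclic. Every interval $[\sigma,\eta]$ with $\sigma<\eta$ is acyclic.
2. For $\sigma\neq\emptyset$, $H_*(U_\sigma)$ is the local homology of $|\Gamma|$ at an interior point of σ. Hence Γ is CM if and only if $H_i(U_\sigma)=0$ for all $i<d-1$ and all σ, including $\emptyset$.
3. If Γ is 2-CM and has the IP, then
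$$\tilde H_{d-1}(\Gamma)\to H_{d-1}(U_\sigma)\text{ is onto for every }\sigma.\tag{S}$$

*Proof.* (1) The complement of $(\partial\eta)_{-\sigma}$ in the sphere $\partial\eta$ deformation retracts onto the order complex of $[\sigma,\eta)$, which is a cone. Alexander duality gives the first claim. The second follows from $C([\sigma,\eta])=C(\bar\eta)/C((\partial\eta)_{-\sigma})$, and is clear for $\sigma=\emptyset$.

(2) Let $P$ be the poset of nonempty cells. By (1) and the fibre lemma, the inclusion $P\setminus U_\sigma\to P\setminus\{\sigma\}$ is a homology isomorphism. The order complex of $P\setminus\{\sigma\}$ is a deformation retract of $|\Gamma|$ minus the barycentre of σ, and any interior point can serve as barycentre. This proves the first claim. The second is then Munkres' criterion [Mu].

(3) By [Fl, §2], the barycentric subdivision of Γ is 2-CM. Hence the order complex of $P\setminus\{\sigma\}$ has $\tilde H_{d-2}=0$, and so does $\Gamma_{-\sigma}$. Now use the exact sequence of the pair $(\Gamma,\Gamma_{-\sigma})$. ∎

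For a set $R$ of $r$ nonempty cells, put $E^j=\bigoplus_{S\subseteq R,\,|S|=j}C(U_S)$. The signed projections give an exact sequence of chain complexes
$$0\to C(\Gamma_{-R})\to E^0\to E^1\to\dots\to E^r\to0.\tag{1}$$
Indeed, a cell η contributes to $E^\bullet$ the augmented cochain complex of the simplex on $\{c\in R:c\le\eta\}$. This is exact unless that set is empty.

Suppose Γ has the local IP. Each interval $[\emptyset,\eta]$ is then a lattice, so each cell of $U_S$ lies above exactly one minimal cell of $U_S$. Therefore
$$C(U_S)=\bigoplus_{\sigma\text{ minimal in }U_S}C(U_\sigma).\tag{2}$$
Moreover, every cell σ is minimal in $U_{V(\sigma)}$, where $V(\sigma)$ is its vertex set. This follows by induction, because a cell of positive dimension is the join in $[\emptyset,\sigma]$ of any two of its facets.

If Γ is also CM, then by (2) each $E^j$ has homology only in degree $d-1$. Put
$$\omega_S=H_{d-1}(U_S),\qquad \mathcal W^j=\bigoplus_{S\subseteq R,\ |S|=j}\omega_S .$$
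The spectral sequence of (1) has a single nonzero row, so
$$\tilde H_p(\Gamma_{-R})\cong H^{d-1-p}(\mathcal W^\bullet).\tag{3}$$

**Lemma 2.2.** Any complex satisfying (H) has $H_i(U_S)=0$ for all vertex sets $S$ and all $i<d-1$.

*Proof.* Induct on $s=|S|$. The case $s=0$ is part of (H). Take $R=S$ in (1), and split it into short exact sequences $0\to Z^j\to E^j\to Z^{j+1}\to0$ for $j<s$, with $Z^0=C(\Gamma_{-S})$ and $Z^s=C(U_S)$. By induction, $H_i(Z^{j+1})\to H_{i-1}(Z^j)$ is injective for $i<d-1$. So $H_i(U_S)$ embeds in $\tilde H_{i-s}(\Gamma_{-S})$, which vanishes by (H). ∎

**Proof of Theorem A.** (1) A CM complex satisfies (H) by (3). Conversely, assume (H). Each $C(U_\sigma)$ is a direct summand of $C(U_{V(\sigma)})$, so Lemmas 2.2 and 2.1 show that Γ is CM.

In a multidegree whose set of zero coordinates is $S$, Fløystad's enriched cochain complex is the dual of $C(U_S)$. So the second equivalence follows from (2).

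The converse argument also applies if we only know $\dim\Gamma\le d-1$. It then forces equality, because a maximal cell σ has $H_{\dim\sigma}(U_\sigma)\neq0$. Applying this to deletions, Γ is $l$-CM if and only if $\tilde H_p(\Gamma_{-R})=0$ for all vertex sets $R$ and all $p<d-1$ with $p+|R|<d+l-2$. Passing to the codimension one skeleton does not change homology in degrees $p<d-2$. The skeleton statement follows.

(2) We show by induction on $e=\dim\eta$ that $\bar\eta$ has the IP. This is clear for $e\le1$. For $e\ge2$, the sphere $\partial\eta$ has the local IP by induction.

Let $S$ be a nonempty set of vertices of η, and let $t$ be the number of minimal cells of $\partial\eta$ containing $S$. By (2) and Lemma 2.1, $H_{e-1}(U_S\cap\partial\eta)=\Bbbk^t$. By Lemma 2.2, adding the single cell η kills this group. So $t\le1$.

Now let $\alpha,\beta<\eta$ have nonempty intersection. Let γ be the unique minimal cell of $\partial\eta$ containing $V(\alpha)\cap V(\beta)$. Then $\gamma\le\alpha,\beta$. Any nonempty $\delta\le\alpha,\beta$ is the unique minimal cell of $\partial\eta$ containing $V(\delta)$, and $V(\delta)\subseteq V(\gamma)$. So $\delta\le\gamma$, and $\bar\alpha\cap\bar\beta=\bar\gamma$. ∎

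**Proof of Theorem B(a).** By (3),
$$\tilde\beta_p(\Gamma_{-R})\le\dim\operatorname{coker}(\mathcal W^{m-1}\to\mathcal W^m).\tag{4}$$
By the IP, each $U_S$ is empty or equals some $U_\sigma$. By (S), $\mathcal W^\bullet$ is therefore a quotient of $b$ copies of the augmented cochain complex of the simplex on $R$. For that simplex the corresponding cokernel has dimension $\binom{r-1}{m}$. ∎

**Remark.** No such bound holds for complexes that are merely CM. Let $r\ge m$, and join the $(m-1)$-skeleton of the simplex on $R$ with a $p$-simplex σ. For an $m$-subset $F\subseteq R$, attach $t$ cones over $\bar F*\partial\sigma$. The result is CM and contractible, yet $\tilde\beta_p(\Gamma_{-R})=t$.

## 3. A simplicial model

Let Γ have the IP, and let $R$ be a possibly empty set of nonempty cells. List $R$ as $c_1,\dots,c_r$ in order of weakly decreasing dimension. Let $c_{r+1},\dots,c_n$ be the vertices of Γ not in $R$. For $\sigma\ne\emptyset$ put
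$$\mu(\sigma)=\min\{i:c_i\le\sigma\}.$$
Then $\mu(c_i)=i$. For $F\subseteq[n]$, let $c_F$ be the join of the $c_i$ with $i\in F$. It exists whenever they have a common upper bound. Define a simplicial complex on $[n]$ by
$$T=\{F:\ c_F\text{ exists, and }\mu(c_G)=\min G\text{ for all }\emptyset\ne G\subseteq F\}.$$
Removing the least element of a face strictly lowers its join, so $\dim F\le\dim c_F$. For a subcomplex $\Lambda\subseteq\Gamma$ put
$$T(\Lambda)=\{G\in T:c_G\in\Lambda\},\qquad T^F(\Lambda)=\{G\in T(\Lambda):G\not\supseteq F\}.$$

**Proposition 3.1.**

1. $\tilde H_*(T(\Lambda))\cong\tilde H_*(\Lambda)$, naturally in Λ.
2. $T(\Gamma_{-R})$ is obtained from $T$ by deleting the vertices $1,\dots,r$.
3. For every nonempty $F\in T$, the inclusion $T(\Lambda_{-c_F})\subseteq T^F(\Lambda)$ is a homology isomorphism.

*Proof.* (1) Let $\sigma\ne\emptyset$ and $v=\mu(\sigma)$. If $v\in G$ and $c_G\le\sigma$, then $\mu(c_G)=v=\min G$. So $T(\bar\sigma)$ is a cone with apex $v$. Apply the fibre lemma to $G\mapsto c_G$.

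(2) A nonempty face $G$ has $c_G\in\Gamma_{-R}$ exactly when $\min G=\mu(c_G)>r$.

(3) Filter the relative chain complex by $\dim c_G$. The graded pieces are direct sums of the complexes
$$D(F,\sigma)=C\big(T^F(\bar\sigma),T^F(\partial\sigma)\big),\qquad c_F\le\sigma\in\Lambda.$$
Here $D(F,\sigma)$ is spanned by the faces $G\not\supseteq F$ with $c_G=\sigma$. We prove that it is acyclic by induction on $\dim\sigma$, for all $F$ at once. We may thus use (3) for all subcomplexes of $\partial\sigma$. Put $v=\mu(\sigma)$.

*Case 1: $v\notin F$.* Then $\mu(c_F)\ne v$, so $c_F<\sigma$. The complex $T^F(\bar\sigma)$ is a cone with apex $v$. By induction and (1), $T^F(\partial\sigma)$ has the homology of $(\partial\sigma)_{-c_F}$, which is acyclic by Lemma 2.1. So $D(F,\sigma)$ is acyclic.

*Case 2: $v\in F$.* Every face with join σ has least element $v$. Put $F'=F\setminus\{v\}$. If $F'=\emptyset$, then $D(F,\sigma)=0$. Otherwise put $\psi=c_{F'}$, and define subcomplexes of $\partial\sigma$ by
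$$B=\{\tau\le\sigma:\tau\not\ge c_v\},\qquad L=\{\tau\in B:\tau\vee c_v<\sigma\}.$$
(If $c_v=\sigma$, then $L$ has no cells and its chain complex is zero.) Since $\mu(\psi)>v$, we have $\psi\in B$.

The faces with join σ are exactly the sets $\{v\}\cup G'$ with $G'\in T(B)\setminus T(L)$. So, up to shift and sign, $D(F,\sigma)$ equals $C(T^{F'}(B),T^{F'}(L))$. By induction and (1), the latter has the homology of the pair $(B_{-\psi},L_{-\psi})$. For $\chi\in B$ put
$$Q_\chi=\{\tau\in[\chi,\sigma]:\tau\vee c_v=\sigma\}.$$
Then $B_{-\psi}\setminus L_{-\psi}=Q_\emptyset\setminus Q_\psi$, and there is an exact sequence
$$0\to C(Q_\emptyset\setminus Q_\psi)\to C(Q_\emptyset)\to C(Q_\psi)\to0.$$
It remains to show that each $Q_\chi$ is acyclic. We have
$$[\chi,\sigma]\setminus Q_\chi=\bigcup_{\chi\vee c_v\le\eta<\sigma}[\chi,\eta].$$
Each interval on the right is acyclic by Lemma 2.1, because $\chi<\chi\vee c_v$. This family of intervals is closed under intersection, so its union is acyclic by Mayer–Vietoris. Since $[\chi,\sigma]$ is also acyclic, so is $Q_\chi$. ∎

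**Corollary 3.2.** We have $\dim T=d-1$ and $f_j(T)\ge f_j(\Gamma)$ for all $j$. If Γ is 2-CM, then $T$ is CM, satisfies (S), and has the same top Betti number as Γ.

*Proof.* For a $j$-cell σ, part (1) gives $H_j(T(\bar\sigma),T(\partial\sigma))\ne0$. So some $j$-face of $T$ has join σ. Together with $\dim F\le\dim c_F$, this proves the first sentence.

Parts (1) and (3) identify the map $\tilde H_*(T)\to H_*(T,T^F(\Gamma))$ with the map $\tilde H_*(\Gamma)\to H_*(U_{c_F})$. Now apply Lemma 2.1. ∎

## 4. Proof of Theorem B(b)

By §3, we may replace Γ by a CM simplicial complex $T$ on $[n]$ satisfying (S), and $R$ by the vertex set $[r]$. The hypotheses and the Betti numbers depend only on the characteristic. So we work over the rational function field
$$K=\mathbb F_2(a_{jv}:1\le j\le d,\ 1\le v\le n).$$
The forms $\theta_j=\sum_va_{jv}x_v$ are a linear system of parameters Θ for the Stanley–Reisner ring $K[T]$. Put $A=K[T]/(\Theta)$.

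We use two standard facts about the canonical module ω of $K[T]$.

- It is $\mathbb N^n$-graded. Its component in a multidegree with support $F$ is $\omega_F=H_{d-1}(U_F)$, and the variables act by the natural maps [Gr].
- The quotient $\bar\omega=\omega/\Theta\omega$ is the graded dual of $A$ as an $A$-module, with $\bar\omega_i=(A_{d-i})^*$ [BH, §§3.3, 3.6].

By (S), ω is generated by $b$ elements of degree $0$. Dually,
$$uA_{d-i}\neq0\quad\text{for every nonzero }u\in A_i.\tag{5}$$

**Lemma 4.1** (anisotropy [PP, APP]). If $u\in A_i$, $i\le d/2$ and $u^2=0$, then $u=0$.

*Proof.* Lift $u$ to $K[T]$. Since $u^2\in(\Theta)$, we have
$$u^2\theta_1\cdots\theta_d\in J:=(\theta_1^2,\dots,\theta_d^2).$$
The derivations $\partial/\partial a_{jv}$ act on $K[T]$ coefficientwise. They kill squares, so they preserve $J$. Applying $\partial/\partial a_{1v_1},\dots,\partial/\partial a_{dv_d}$ gives $u^2x_{v_1}\cdots x_{v_d}\in J$ for all $v_1,\dots,v_d$. Let $y$ be a monomial of degree $d-i$. Since $2(d-i)\ge d$, we can write $(uy)^2=\sum_j\theta_j^2g_j$.

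Choose a $K^2$-linear projection π of $K$ onto its subfield of squares $K^2$. Define an additive map φ on $K[T]$ by $\varphi(cx^\alpha)=\pi(c)^{1/2}x^{\alpha/2}$ if all entries of α are even, and $\varphi(cx^\alpha)=0$ otherwise. Then $\varphi(1)=1$ and $\varphi(f^2g)=f\varphi(g)$. Hence $uy=\sum_j\theta_j\varphi(g_j)$. Thus $uA_{d-i}=0$, and $u=0$ in $A$ by (5). ∎

Let $I=(x_v:v>r)$ and $M=\bar\omega/I\bar\omega$.

**Lemma 4.2.** $\dim M_i\le w_i$ for $0\le i\le d$.

*Proof.* The algebra $A/IA$ is a quotient of a polynomial ring in $r-d$ variables, so $\dim(A/IA)_i\le q_i$. The module $M$ has $b$ generators of degree $0$ over this algebra. So $\dim M_i\le bq_i$ for all $i$.

Now let $i\ge d/2$. The dual of $M_i$ is $(0:_AI)_{d-i}$. An element of this space that lies in $IA$ has square zero, so it vanishes by Lemma 4.1. Thus $(0:_AI)_{d-i}$ embeds in $(A/IA)_{d-i}$, and $\dim M_i\le q_{d-i}$. ∎

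**Lemma 4.3.** $\displaystyle\dim\operatorname{coker}(\mathcal W^{m-1}\to\mathcal W^m)\le\sum_{i=0}^m\binom{d-1-i}{p}\dim M_i$.

*Proof.* Let Σ be the simplicial complex of subsets of $[r]$ with at most $m$ elements. Let $N$ be the quotient of ω by all components whose support is not in Σ. Then $IN=0$. In multidegree zero, the Čech complex of $N$ with respect to $x_1,\dots,x_n$ is
$$\mathcal W^0\to\dots\to\mathcal W^m\to0.$$
So the cokernel is a subspace of the degree $0$ part of the local cohomology module $H^m_{\mathfrak m}(N)$.

The module $N$ is a quotient of $K[\Sigma]^b$. The forms $\theta_1,\dots,\theta_m$ are a system of parameters for the CM ring $K[\Sigma]$, and the quotient by them vanishes above degree $m$. Hence $N$ is finitely generated over $P=K[\theta_1,\dots,\theta_m]$, in degrees at most $m$. Graded local duality over $P$ gives
$$H^m_{\mathfrak m}(N)_0^*\cong\operatorname{Hom}_P(N,P(-m))_0.$$
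A homomorphism on the right vanishes in degrees below $m$. It therefore kills each $\theta_jN_{m-1}$ with $j\le m$, and it is determined by its restriction to $N_m$. So the cokernel has dimension at most $\dim N'_m$, where $N'=N/(\theta_1,\dots,\theta_m)N$.

Regard $N'$ as a module over $K[\theta_{m+1},\dots,\theta_d]$, a polynomial ring in $p+1$ variables. Since $N/\Theta N$ is a quotient of $M$, the module $N'$ has at most $\dim M_i$ minimal generators of degree $i$. Each contributes at most $\binom{m-i+p}{p}=\binom{d-1-i}{p}$ to $\dim N'_m$. ∎

Inequality (4) and Lemmas 4.2 and 4.3 prove Theorem B(b).

**Proof of the bounds in Corollary C.** Construct $T$ with $R=\emptyset$. It has the same $r$ vertices as Γ, and $r>d$ because its top homology is nonzero by (S). Extend the given field to an infinite one and choose a linear system of parameters. The two facts about ω hold in every characteristic. They give
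$$h_i(T)=\dim A_i\le q_i,\qquad h_i(T)=\dim\bar\omega_{d-i}\le bq_{d-i}.$$
So $h_i(T)\le w_{d-i}$. By Corollary 3.2,
$$f_{j-1}(\Gamma)\le f_{j-1}(T)=\sum_{i=0}^j\binom{d-i}{j-i}h_i(T),$$
and the bounds follow. For $b=1$, the vector $(w_{d-i})_i$ is the $h$-vector of $\partial C(r,d)$. ∎

Sharpness in Corollary C follows from Proposition 5.1 below.

## 5. Sharpness

A *book* is a union of $b+1$ simplicial $(d-1)$-balls, its *pages*, which have a common boundary, its *spine*, and no other common faces. A book is homeomorphic to the join of the boundary of a $(d-1)$-simplex with $b+1$ points. That join is 2-CM, and being 2-CM is a topological property of simplicial complexes (Walker; see [St, Proposition III.3.7]). So a book is 2-CM. Its top Betti number is $b$, and $\dim\omega_F=b$ for every face $F$ of the spine.

**Proposition 5.1.** For $d\ge2$ and $r\ge r_0$, there is a book Δ on $r$ vertices with $h_{d-i}(\Delta)=w_i$ for all $i$.

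*Proof.* Place the points $1,\dots,r$ in order on the moment curve in $\mathbb R^{d-1}$, with convex hull $C=C(r,d-1)$. We construct $b+1$ triangulations of $C$, with vertices among these points, such that:

- (α) no two share a face outside $\partial C$;
- (β) every subset of $[r]$ of size at most $d/2$ is a face of at least one of them.

By (α), their union Δ as abstract complexes is a book. By (β), $h_i(\Delta)=q_i$ for $i\le d/2$. Every set of size less than $d/2$ is a face of the spine $\partial C$. So the Hilbert series of the canonical module,
$$\sum_{F\in\Delta}\dim\omega_F\Big(\frac t{1-t}\Big)^{|F|}=\frac{\sum_ih_{d-i}(\Delta)\,t^i}{(1-t)^d},\tag{6}$$
agrees with $b/(1-t)^r$ in degrees below $d/2$. This gives $h_{d-i}(\Delta)=bq_i$ for $i<d/2$, as required.

*Triangulations from chains.* Write integral chains in the exterior algebra on $e_1,\dots,e_r$, with $\partial e_a=1$. All full-dimensional simplices with increasing vertices have the same orientation, by the Vandermonde formula. Suppose a chain has nonnegative coefficients on these simplices, and its boundary is a fundamental cycle of $\partial C$. Then its support triangulates $C$.

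Indeed, the number of simplices covering a generic point of $C$, counted with multiplicity, is the absolute winding number of the boundary, which is $1$. Each facet of a simplex that is not in $\partial C$ is cancelled by a simplex on its other side. These two conditions characterize triangulations [DRS, §4.5].

As in [OT], we distinguish triangulations by their minimal interior faces. Below, $z$ is a commuting variable, $[\,\cdot\,]_s$ is the coefficient of $z^s$, and $\Pi^{(k)}=\Pi^k/k!$, with $\Pi^{(-1)}=0$. Put $v=\sum_{a=1}^rz^ae_a$.

*The case $d=2k+1$.* Here $r\ge(b+1)(k+1)$. Read indices modulo $r$, impose $z^r=1$, and put $\Pi=\sum_{a=1}^rz^ae_ae_{a+1}$. Then $\partial\Pi=(z^{-1}-1)v$ and $v^2=0$. Hence
$$\partial\big(v\Pi^{(k)}\big)=(z+\dots+z^r)\,\Pi^{(k)}.$$
So every chain $[v\Pi^{(k)}]_s$ has boundary $\Pi^{(k)}|_{z=1}$. By Gale's evenness condition, this is a fundamental cycle of $\partial C$. The chain has nonnegative coefficients, because a cyclic permutation of $2k+1$ elements is even. It therefore defines a triangulation.

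By Gale's condition, every nonface of $\partial C$ contains a $(k+1)$-set $F$ with no two cyclically consecutive elements. A simplex of $[v\Pi^{(k)}]_s$ consists of a singleton and $k$ consecutive pairs. If it contains $F$, then $F$ takes one element from each of these blocks. So the sum of $F$ lies in $\{s,\dots,s+k\}$ modulo $r$.

These windows are disjoint for $s=0,k+1,\dots,b(k+1)$, which gives (α). Condition (β) already holds in $\partial C$.

*The case $d=2k$.* Here $r-k\ge b(k+1)$. So we can choose integers $a_t$, for $t\in\mathbb Z$, with
$$a_{t+1}-a_t\ge k+1,\qquad a_{t+b}=a_t+r-k.$$
Put $a'_t=a_{t+1}-k=a_{t+b+1}-r$. Impose no relation on $z$, and put $\Pi=\sum_{a=1}^{r-1}z^ae_ae_{a+1}$. Then $\partial\Pi=(z^{-1}-1)v-e_1+z^re_r$. Define
$$X_s=[\Pi^{(k)}]_s,\quad Y_s=[v\Pi^{(k-1)}]_s,\quad Z_s=[\Pi^{(k-1)}]_s,\quad Y'_s=[v\Pi^{(k-2)}]_s.$$
The Leibniz rule gives
$$\begin{aligned}
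\partial X_s&=Y_{s+1}-Y_s-e_1Z_s+e_rZ_{s-r},\\
\partial(e_1Y_s)&=Y_s-e_1\textstyle\sum_{i=1}^rZ_{s-i}+e_1Y'_{s-r}e_r,\\
\partial(Y_se_r)&=-Y_s+e_r\textstyle\sum_{i=1}^rZ_{s-i}-e_1Y'_se_r.
\end{aligned}$$
For each residue $j$ modulo $b+1$, define the finite nonnegative chain
$$\gamma_j=\sum_{t\equiv j}\Big(e_1Y_{a_t}+\sum_{a_t\le s<a'_t}X_s+Y_{a'_t}e_r\Big).$$
The boundary of the summand indexed by $t$ is
$$(e_r-e_1)\sum_{a_t-r\le s<a'_t}Z_s+e_1\big(Y'_{a_t-r}-Y'_{a'_t}\big)e_r.$$
Since $a'_t=a_{t+b+1}-r$, the ranges of $s$ tile $\mathbb Z$ and the $Y'$ terms telescope. Thus $\partial\gamma_j=(e_r-e_1)\Pi^{(k-1)}|_{z=1}$. By Gale's condition, this is a fundamental cycle of $\partial C$. So $\gamma_j$ defines a triangulation.

The complex $\partial C$ is a vertex link in $\partial C(r+1,2k)$. So each of its nonfaces contains a set $F$ without consecutive elements, of one of two types:

1. $|F|=k$ and $1,r\notin F$;
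2. $|F|=k+1$ and $1,r\in F$.

Suppose $F$ lies in a simplex of the summand indexed by $t$. As before, it takes exactly one element from each pair. For type 1, its sum lies in $[a_t,a_{t+1})$. Type 2 cannot occur in any $X_s$. In $e_1Y_{a_t}$ its sum lies in $[a_t+1,a_t+k]$, and in $Y_{a'_t}e_r$ its sum lies in $[a_{t+b+1},a_{t+b+1}+k-1]$.

In every case the sum of $F$ lies in some $[a_u,a_{u+1})$ with $u\equiv j$. So $F$ determines $j$, which proves (α).

For (β), only sets $F$ of type 1 need checking. Let $F$ have sum $\ell\in[a_t,a_{t+1})$. Choose $s\in[a_t,a'_t)$ with $0\le\ell-s\le k$. Pair the smallest $\ell-s$ elements of $F$ with their predecessors, and the others with their successors. These pairs are disjoint and form a simplex of $X_s$ containing $F$. ∎

**Proof of Theorem B(c).** Let Δ be a 2-CM simplicial complex of dimension $d-1$. Form Γ by stellar subdivision of all faces of Δ with more than $m$ elements, in order of decreasing size. Then Γ is 2-CM, with the same top Betti number. A set of old vertices is a face of Γ exactly when it is a face of Δ with at most $m$ elements. The local homology at such a face is unchanged.

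*Bound (a).* Suppose $r\le d$ or $m<d/2$. Let Δ be the join of $\partial C(\max(r,d),d-1)$ with $b+1$ points, and let $R$ consist of $r$ vertices of the spine. Every subset of $R$ with at most $m$ elements is a face of the spine. By (S), the complex $\mathcal W^\bullet$ for $(\Gamma,R)$ is therefore $b$ copies of the augmented cochain complex of the $(m-1)$-skeleton of the simplex on $R$. By (3),
$$\tilde\beta_p(\Gamma_{-R})=b\binom{r-1}{m}.$$

*Bound (b).* Suppose $r\ge r_0$. Take Δ from Proposition 5.1, and let $R$ be its vertex set. Then $\Gamma_{-R}$ is the order complex of the faces of Δ with more than $m$ elements, so it has dimension $p$. By (3), $H^j(\mathcal W^\bullet)=0$ for $j<m$. Also $\mathcal W^j=0$ for $j>m$. Taking Euler characteristics gives
$$\tilde\beta_p(\Gamma_{-R})=\sum_{F\in\Delta,\ |F|\le m}(-1)^{m-|F|}\dim\omega_F.$$
This is the coefficient of $t^m$ in $(1-t)^m$ times the left side of (6). By the right side of (6), it equals
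$$\sum_{i=0}^m\binom{d-1-i}{p}h_{d-i}(\Delta)=\sum_{i=0}^m\binom{d-1-i}{p}w_i.$$

Finally, let $b=1$. For $r\le d$, the first construction starts from a bipyramid. For $r>d$, we may use $\Delta=\partial C(r,d)$ in the second construction. When $m<d/2$ the resulting sum equals $\binom{r-1}{m}$, so this also attains (a). Stellar subdivisions of polytope boundaries are polytope boundaries. ∎
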